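\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,bm}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\bH}{\mathbb H}\newcommand{\cE}{\mathcal E}\newcommand{\cS}{\mathcal S}
\newcommand{\bmu}{\bm\mu}\newcommand{\bnu}{\bm\nu}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spin}{Spin}\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\mult}{mult}\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{intro}{Theorem}\renewcommand{\theintro}{\Alph{intro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
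\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Maximality properties of simple graded Hecke algebra modules\\ and of generalised Springer representations of $\Spin(N,\C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Waldspurger and La showed that the total generalised Springer representations of $\Sp(2n,\C)$ and $\SO(N,\C)$ have a constituent with greatest Springer support. These representations are restrictions of tempered modules of graded Hecke algebras. We show that a greatest support exists for every simple module, tempered or not, and for every group of classical type, and that the constituents with this support have multiplicity one. This follows from a concavity property of the simple modules of type $B$ graded Hecke algebras with arbitrary parameters. We also prove the full maximality and minimality theorems for the spin groups, which La left open, and give an algorithm for the maximal constituent.
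\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

For a connected complex reductive group $G$, consider the pairs $(C,\cE)$ formed by a unipotent class and an irreducible equivariant local system on it. The generalised Springer correspondence \cite{Lu1} divides these pairs into blocks. It matches each block with the irreducible representations $\rho(C,\cE)$ of a relative Weyl group $W_L$, and $C$ is called the \emph{Springer support} of $\rho(C,\cE)$. Write $\mult(C,\cE;C',\cE')$ for the total multiplicity of $\cE$ in the cohomology sheaves of $\mathrm{IC}(\bar C',\cE')|_C$, and put
\[
\bar\rho(C,\cE)=\bigoplus_{(C',\cE')}\mult(C,\cE;C',\cE')\,\rho(C',\cE').
\]
Supports are ordered by inclusion of closures. We are interested in the following two statements.
\begin{itemize}
\item[(Max)] $\bar\rho(C,\cE)$ has a constituent $\rho^{\max}$ of multiplicity one whose support is strictly greater than that of every other constituent.
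\item[(Min)] The support of $\sgn\otimes\rho^{\max}$ is strictly smaller than that of every other constituent of $\sgn\otimes\bar\rho(C,\cE)$.
\end{itemize}
Waldspurger \cite{Wa} proved them for $\Sp(2n)$ when all Jordan blocks of $C$ are even, and La \cite{La1} for $\SO(N)$ when all are odd. La later removed the parity conditions \cite[Theorem 0.1]{La2}. He also reports there a computer verification of similar results for the exceptional groups, and records at the end of the introduction that the analogues for spin groups are unknown to him.

Each block has a graded Hecke algebra $\bH\supset\C W_L$. Up to a sign twist, the $\bar\rho(C,\cE)$ are the restrictions of its simple tempered modules with real central character. Our first result drops temperedness, reality of the central character and the restriction on the isogeny type.

\begin{intro}\label{A}
Suppose that all simple factors of $G$ have classical type. Let $X$ be any simple module of the graded Hecke algebra of any block of $G$. Then the Springer supports of the constituents of $X|_{W_L}$ have a greatest element $C^{\max}$. Every constituent with support $C^{\max}$ has multiplicity one.
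\end{intro}

In this generality two constituents can have support $C^{\max}$, and (Min) can fail (Example \ref{ex:sharp}). Call a block of $\Spin(N)$ \emph{genuine} if it does not come from $\SO(N)$. In a genuine block each class carries at most one local system, so Theorem \ref{A} gives (Max) for all simple modules. For the representations $\bar\rho(C,\cE)$ we prove more.

\begin{intro}\label{B}
Statements {\rm(Max)} and {\rm(Min)} hold for every pair $(C,\cE)$ in a genuine block of $\Spin(N)$.
\end{intro}

Together with \cite{La2}, this settles (Max) and (Min) for all groups of classical type. We prove nothing about exceptional groups, and we do not know whether Theorem \ref{A} extends to them.

The earlier proofs start from a formula for Green functions, which is not available for a general simple module. To prove Theorem \ref{A} we instead pass from $X$, by Schur--Weyl duality, to a module over a deformation of a quotient of the enveloping algebra of a twisted current algebra. The underlying functor is the type $BC$ Drinfeld functor of Chen, Guay and Ma \cite{CGM}, and Lemma \ref{lem:extremal} is modelled on the highest weight theory of Molev and Ragoucy \cite{MR}. We give a direct proof of what we need. The key further step is that the extremal weights satisfy the rhombus inequalities of a hive \cite{KT}. A greedy algorithm, as for valuated matroids \cite{DW}, then finds a greatest constituent for every symbol order.

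For Theorem \ref{B} we must also compare two such orders. Here we borrow Shoji's raising operator formula \cite{Sh}, Waldspurger's chains and his order of step $1/2$ \cite{Wa}, and La's use of the induction theorem \cite{La1,La2}. Vertex operators in the style of \cite{Ji,Ga} keep these arguments short.

The combinatorics is in \S\ref{s:comb}, and \S\ref{s:gsc} relates it to unipotent classes. Simple modules are studied in \S\ref{s:hecke} and Green functions of spin groups in \S\ref{s:green}. The two theorems are proved in \S\ref{s:max}. The algorithm and examples are in \S\ref{s:alg}.

\section{Partition and symbol combinatorics}\label{s:comb}

\subsection{Symbols and orders}
For a weakly decreasing sequence $a$, put $S_c(a)=a_1+\dots+a_c$. Write $a\le b$ if $S_c(a)\le S_c(b)$ for all $c$. Partitions are padded with zeros. For a bipartition $\bmu=(\alpha,\beta)$ of $n$, put $S_{p,q}(\bmu)=S_p(\alpha)+S_q(\beta)$.

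Let $\rho_{\bmu}$ be the corresponding irreducible representation of $W_n=\{\pm1\}^n\rtimes S_n$, with $\rho_{((n),\varnothing)}$ trivial. Then $\sgn\otimes\rho_{\bmu}=\rho_{{}^s\bmu}$, where ${}^s\bmu=({}^t\beta,{}^t\alpha)$. The character $\chi$ with kernel $W(D_n)$ satisfies $\chi\otimes\rho_{(\alpha,\beta)}=\rho_{(\beta,\alpha)}$. We often identify $\bmu$ with $\rho_{\bmu}$.

Given $\delta\in\R$ and $s>0$, set $a_i=\delta-s(i-1)$ and $b_i=-s(i-1)$. The \emph{symbol} $\Lambda_{\delta,s}(\bmu)$ is the decreasing rearrangement of all the numbers $\alpha_i+a_i$ and $\beta_i+b_i$. Thus
\begin{equation}\label{eq:Sc}
S_c(\Lambda_{\delta,s}(\bmu))=\max_{p+q=c}\bigl(S_{p,q}(\bmu)+S_p(a)+S_q(b)\bigr).
\end{equation}
Give the box in row $i$ and column $j$ the \emph{content} $j+a_i$ if it lies in $\alpha$, and $j+b_i$ if it lies in $\beta$. For bipartitions of $n$, write $\bnu\preceq_{\delta,s}\bmu$ if, for every real $\tau$, $\bmu$ has at least as many boxes of content $>\tau$ as $\bnu$. Equivalently, the sorted lists of contents compare term by term.

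\begin{lemma}\label{lem:orders}
\begin{enumerate}
\item If $\bnu\preceq_{\delta,s}\bmu$, then $\Lambda_{\delta,s}(\bnu)\le\Lambda_{\delta,s}(\bmu)$.
\item If $\bnu\preceq_{\delta/2,1/2}\bmu$, then ${}^s\bmu\preceq_{\delta,2}{}^s\bnu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $y_+=\max(y,0)$. For decreasing sequences tending to $-\infty$, the inequality $\Lambda'\le\Lambda$ is equivalent to $\sum_i(\Lambda'_i-\tau)_+\le\sum_i(\Lambda_i-\tau)_+$ for all $\tau$. For a symbol, this sum is a constant plus the sum of $(c-\tau)_+-(c-1-\tau)_+$ over the contents $c$ of the boxes. That expression increases weakly with $c$, which gives (1). For (2), a box of $\bmu$ with content $c$ for $(\delta/2,1/2)$ becomes a box of ${}^s\bmu$ with content $\delta+3-2c$ for $(\delta,2)$.
\end{proof}

\subsection{Concave representations}
For a non-zero representation $X$ of $W_n$, define
\[
f(p,q)=\max\{S_{p,q}(\bmu):\rho_{\bmu}\subset X\},\qquad \Delta(p,q)=f(p+1,q)-f(p,q+1).
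\]
A \emph{path} starts at $(0,0)$ and takes infinitely many steps of each of the kinds $+=(1,0)$ and $-=(0,1)$.

\begin{definition}
We call $X$ \emph{concave} if the following hold.
\begin{itemize}
\item[(C1)] For each path, some constituent $\bmu$ of multiplicity one has $S_{p,q}(\bmu)=f(p,q)$ at all points of the path. The path determines $\bmu$, which we call its \emph{vertex}.
\item[(C2)] $\Delta(p+1,q)\le\Delta(p,q)\le\Delta(p,q+1)$ for all $p,q\ge0$.
\end{itemize}
\end{definition}

Put $\partial(p,q)=\Delta(p,q)+a_{p+1}-b_{q+1}=\Delta(p,q)+\delta-s(p-q)$. A path is \emph{greedy} for $(\delta,s)$ if it steps $+$ only where $\partial\ge0$ and steps $-$ only where $\partial\le0$. Greedy paths exist, since $\Delta$ is bounded.

\begin{proposition}\label{prop:greedy}
Let $X$ be concave and let $\bmu$ be the vertex of a greedy path for $(\delta,s)$.
\begin{enumerate}
\item Every constituent $\bnu$ satisfies $\bnu\preceq_{\delta,s}\bmu$.
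\item Every constituent with the same symbol as $\bmu$ has multiplicity one.
\item If $\delta=0$ and both $(\alpha,\beta)$ and $(\beta,\alpha)$ are constituents with this symbol, possibly equal, then $\Delta(p,p)=0$ for all $p$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $g(p,q)=f(p,q)+S_p(a)+S_q(b)$, so that $\partial(p,q)=g(p+1,q)-g(p,q+1)$. By (C2), $\partial$ decreases weakly in $p$ and increases weakly in $q$. So $g$ is concave on each line $p+q=c$.

Let $(p,q)$ lie on the greedy path, with $q\ge1$. The path stepped $-$ from some $(p',q-1)$ with $p'\le p$, so $\partial(p,q-1)\le0$. Likewise $\partial(p-1,q)\ge0$ if $p\ge1$. Hence $(p,q)$ maximises $g$ on its line. By \eqref{eq:Sc}, the symbol of $\bmu$ dominates that of every constituent.

This argument applies to any weakly decreasing sequences $a,b$ tending to $-\infty$. Fix $\tau$ and put $a'_i=\lceil a_i-\tau\rceil$, $b'_i=\lceil b_i-\tau\rceil$. As $\Delta$ is integer valued, our path is also greedy for $a',b'$. Therefore $\bmu$ maximises $\sum_i(\alpha_i+a'_i)_++\sum_i(\beta_i+b'_i)_+$ among the constituents $(\alpha,\beta)$. Up to a constant, this sum counts the boxes of content $>\tau$. This proves (1).

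Suppose a constituent $\bnu$ has the same symbol as $\bmu$. Reading that symbol in decreasing order gives a path along which the maximum in \eqref{eq:Sc} is attained for $\bnu$. This path maximises $g$ on each line, and $S_{p,q}(\bnu)=f(p,q)$ along it. So $\bnu$ is its vertex, which proves (2).

In (3), the same argument gives a maximising path whose mirror image is also maximising. By concavity of $g$, both $(p+1,p)$ and $(p,p+1)$ then maximise $g$ on their line. So $\Delta(p,p)=\partial(p,p)=0$.
\end{proof}

\section{The generalised Springer correspondence for classical groups}\label{s:gsc}

Let $G$ be $\Sp(N)$ or $\Spin(N)$, and let $\lambda$ be the Jordan type of a unipotent class. Call a part \emph{bad} if it is odd in the symplectic case, or even (zero included) in the orthogonal case. Group the bad parts into consecutive equal pairs. Let $\eta(\lambda)$ be the sequence equal to $(-1,1)$ on each pair and to $0$ elsewhere.

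Each block has relative Weyl group $W_n$, except that the principal block of $\Spin(2n)$ has $W(D_n)$. In that case we attach to $\bmu$ the constituents of $\rho_{\bmu}|_{W(D_n)}$. If $\alpha=\beta$ there are two, supported on the two classes of one very even Jordan type. Write $\lambda(\bmu)$ for the Jordan type of the support.

For each block there are constants $\delta,\kappa,c_0$ such that $\lambda=\lambda(\bmu)$ satisfies
\begin{equation}\label{eq:symbol}
\kappa\,\Lambda_{\delta,2}(\bmu)_i=\lambda_i+\eta_i(\lambda)-\kappa i+c_0\qquad(i\ge1).
\end{equation}
For $\Sp(N)$ and $\SO(N)$ this restates the symbols of \cite[\S\S12--13]{Lu1}; see also \cite[\S1]{La2}. There $\kappa=2$, and $\delta=2k+1$ or $2k$ according as the cuspidal factor is $\Sp(k(k+1))$ or $\SO(k^2)$.

For genuine blocks we use the rule of Lusztig and Spaltenstein \cite{LS}, also given in \cite{Lu5}. Fix a central character that is non-trivial on the kernel of $\Spin(N)\to\SO(N)$. The pairs with this central character correspond bijectively to the orthogonal partitions $\lambda$ of $N$ with no repeated odd part. Put $d(e)=1,-1,0$ for $e\equiv1$, $e\equiv3\pmod 4$ and $e$ even, respectively. Let
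\[
t=\sum_i d(\lambda_i),\qquad t_i=\sum_{j>i}d(\lambda_j).
\]
The block is determined by $t$, and $N=4n+t(2t-1)$. Reading $\lambda$ from its largest part produces the parts of $\alpha$ and $\beta$ in order, as follows.
\begin{itemize}
\item A part $\lambda_i\equiv1\pmod4$ gives the part $(\lambda_i-1)/4-t_i$ of $\alpha$.
\item A part $\lambda_i\equiv3\pmod4$ gives the part $(\lambda_i-3)/4+t_i$ of $\beta$.
\item An even pair $\lambda_{i-1}=\lambda_i=e$ gives the part $\lceil e/4\rceil-t_i$ of $\alpha$ and the part $\lfloor e/4\rfloor+t_i$ of $\beta$.
\end{itemize}
This is a bijection from the block to the bipartitions of $n$. The usual labelling exchanges $\alpha$ and $\beta$ when $t\le0$. We omit this twist by $\chi$, which affects none of our statements.

Suppose that $\lambda_1,\dots,\lambda_i$ have produced $p$ parts of $\alpha$ and $q$ parts of $\beta$, with no pair cut in two. Then $p+q=i$ and $p-q=t-t_i$. Substituting in the three cases gives \eqref{eq:symbol} with
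\begin{equation}\label{eq:spin}
\delta=2t-\tfrac12,\qquad\kappa=4,\qquad c_0=4t+5.
\end{equation}

The next lemma is proved for $\SO(N)$ in \cite{La1}. See \cite{Xi} for a related comparison of orders for spin groups.

\begin{lemma}\label{lem:closure}
Within a block, $\Lambda_{\delta,2}(\bnu)\le\Lambda_{\delta,2}(\bmu)$ implies $\lambda(\bnu)\le\lambda(\bmu)$. The symbols are equal if and only if the partitions are.
\end{lemma}
\begin{proof}
Put $\lambda'=\lambda(\bnu)$ and $\lambda=\lambda(\bmu)$. The partial sums of $\eta$ lie in $\{0,-1\}$. If $S_c(\eta(\lambda'))=0$, then \eqref{eq:symbol} gives $S_c(\lambda')\le S_c(\lambda)$. Otherwise $\lambda'_c=\lambda'_{c+1}$, and the previous case applies to $c\pm1$. Hence
\[
2S_c(\lambda')=S_{c-1}(\lambda')+S_{c+1}(\lambda')\le S_{c-1}(\lambda)+S_{c+1}(\lambda)\le2S_c(\lambda).
\]
The last assertion follows from the first and \eqref{eq:symbol}.
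\end{proof}

Recall that a strict inequality of Jordan types implies the strict inequality of the classes, also for very even classes \cite[Theorem 6.2.5]{CM}.

\section{Multiplicities in simple modules}\label{s:hecke}

Let $\bH$ be a graded Hecke algebra of type $B_n$ with arbitrary complex parameters $c_s$. It is generated by $\C W_n$ and $\C[x_1,\dots,x_n]$, with relations
\[
s\xi-s(\xi)s=c_s\langle\xi,\alpha_s^\vee\rangle
\]
for simple reflections $s$ and linear forms $\xi$. Its simple modules are finite-dimensional. Filtering by degree in the $x_i$ gives $\gr\bH=\C[x_1,\dots,x_n]\rtimes W_n$. There is an anti-involution $*$ fixing each $x_i$ and inverting each $w\in W_n$.

\begin{theorem}\label{thm:concave}
The restriction to $W_n$ of every simple $\bH$-module $X$ is concave.
\end{theorem}

\subsection{Extremal weights}
Let $V=V^+\oplus V^-$ have a basis indexed by $I=I^+\sqcup I^-$, where $|I^\pm|=R\ge n$ is as large as we like. Let $\pi$ be the action of $W_n$ on $V^{\otimes n}$ in which $S_n$ permutes the factors and each sign change acts by $\pm1$ on $V^\pm$ in its factor. Put
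\[
e=\frac1{|W_n|}\sum_w w\otimes\pi(w),\qquad \cS=e\bigl(\bH\otimes\End V^{\otimes n}\bigr)e,\qquad M=e(X\otimes V^{\otimes n}).
\]
By Schur--Weyl duality, $M$ is a representation of $\GL(V^+)\times\GL(V^-)$ in which the irreducible of highest weight $(\alpha,\beta)$ has multiplicity $[X:\rho_{(\alpha,\beta)}]$. So $M\ne0$, and $M$ is a simple $\cS$-module.

The weight projections of $V^{\otimes n}$ give idempotents $1_\gamma\in\cS$ of degree zero, and $M_\gamma=1_\gamma M$. For $J\subset I$ put $\gamma(J)=\sum_{a\in J}\gamma_a$. Then
\begin{equation}\label{eq:weights}
\max\{\gamma(J):M_\gamma\ne0\}=f(|J\cap I^+|,|J\cap I^-|).
\end{equation}

Let $\mathfrak r\subset\End(V)[x]$ be spanned by the $E_{ab}x^k$, where $k$ is even if $a,b$ have the same sign and odd otherwise. Then
\[
\gr\cS\cong\bigl(\C[x_1,\dots,x_n]\otimes\End V^{\otimes n}\bigr)^{W_n}=(\mathfrak r^{\otimes n})^{S_n}.
\]
This algebra is spanned by the tensors $y^{\otimes n}$ with $y\in\mathfrak r$. By Newton's identities it is therefore a quotient of the enveloping algebra $U(\mathfrak r)$. A total order on $I$ gives a decomposition $\mathfrak r=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$, with $\mathfrak h$ diagonal and $\mathfrak n^+$ spanned by the $E_{ab}x^k$ with $a<b$.

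Combined with transposition, $*$ gives an anti-involution of $\cS$. It fixes each $1_\gamma$ and induces $E_{ab}x^k\mapsto E_{ba}x^k$. Note that an involution of a non-negatively filtered space is trivial if it is trivial on the associated graded space.

\begin{lemma}\label{lem:extremal}
For each total order on $I$ there is a weight $\omega$ of $M$ that attains the maximum \eqref{eq:weights} for every initial segment $J$. Moreover $\dim M_\omega=1$.
\end{lemma}
\begin{proof}
Let $\omega$ be the lexicographically greatest weight. Take $0\ne v\in M_\omega$ and filter $M$ by the subspaces $\cS_{\le k}v$. Then $\gr M$ has the same weight multiplicities as $M$. It is generated over $\mathfrak r$ by the image $\bar v$ of $v$, and $\mathfrak n^+\bar v=0$. The first assertion follows from the Poincar\'e--Birkhoff--Witt (PBW) theorem.

For the second we use Gelfand's trick. Let $\mathcal A$ be the quotient of $1_\omega\cS1_\omega$ by the sum of the $1_\omega\cS1_\gamma\cS1_\omega$ over lexicographically greater $\gamma$. Then $M_\omega$ is a simple $\mathcal A$-module. By PBW, $\gr\mathcal A$ is a quotient of $U(\mathfrak h)$, on which $*$ is trivial. So the anti-involution $*$ is trivial on $\mathcal A$. Hence $\mathcal A$ is commutative and $\dim M_\omega=1$.
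\end{proof}

We call $\omega$ the \emph{extremal weight} of the order. Its coordinates are the successive increments of $f$ along the initial segments.

\subsection{Proof of Theorem \ref{thm:concave}}
A path orders $I$ according to its first $R$ steps of each kind. The extremal weight of this order is a highest weight for $\GL(V^+)\times\GL(V^-)$ and has multiplicity one. This gives (C1).

For (C2) it is enough, by symmetry of the argument in the two signs, to prove
\begin{equation}\label{eq:rhombus}
f(p+2,q)-f(p+1,q)\le f(p+1,q+1)-f(p,q+1).
\end{equation}
Choose an order that begins with a set $J$ of $p$ elements of $I^+$ and $q$ elements of $I^-$, followed by $a,b,c$ with $a,b\in I^+$ and $c\in I^-$. Let $\omega$ be its extremal weight. Let $\omega'$ and $\omega''$ be the extremal weights obtained on rearranging these three elements as $a,c,b$ and as $c,a,b$. Writing $\epsilon_a$ for the unit vectors, we have
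\[
\omega'=\omega+u(\epsilon_c-\epsilon_b),\qquad\omega''=\omega'+k(\epsilon_c-\epsilon_a)
\]
with $u,k\ge0$. Inequality \eqref{eq:rhombus} says that $\omega_b\le\omega_a-k$.

Work in $\gr M=U(\mathfrak n^-)\bar v$, formed as above for the first order. For odd polynomials $g$ put $P_g=E_{cb}g$ and $Q_g=E_{ca}g$. These elements all commute. A product of more than $u$ elements $P_g$ kills $\bar v$, since $\omega'$ is maximal on $J\cup\{a,c\}$. The line of weight $\omega'$ is spanned by products of $u$ elements $P_g$ applied to $\bar v$. Let $\bar v'$ generate it.

A PBW monomial of weight $\omega''-\omega$ has, for some $j\ge0$, exactly $j$ factors from $E_{ba}\C[x]$, $k-j$ factors $Q_g$ and $u+j$ factors $P_g$. Put the last of these on the right. Only the monomials with $j=0$ can then act non-trivially on $\bar v$. So the line of weight $\omega''$ is spanned by products of $k$ elements $Q_g$ applied to $\bar v'$.

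By polarisation, $g\mapsto P_g^u\bar v$ and $g\mapsto Q_g^k\bar v'$ are non-zero polynomial maps. Choose $g$ at which neither vanishes. Then $Q_g^kP_g^u\bar v\ne0$. Put $Z=E_{ba}$. We have $[P_g,Z]=Q_g$, and $Q_g$ commutes with $P_g$ and $Z$. As $P_g^{u+1}\bar v=0$, it follows that
\[
P_g^{u+k}Z^k\bar v=\frac{(u+k)!}{u!}\,Q_g^kP_g^u\bar v\ne0.
\]
So $\omega+k(\epsilon_b-\epsilon_a)$ is a weight of $M$. Applying \eqref{eq:weights} to $J\cup\{b\}$ gives
\[
\omega(J)+\omega_b+k\le f(p+1,q)=\omega(J)+\omega_a.
\]
This proves \eqref{eq:rhombus}.\qed

\begin{remark}\label{rem:A}
For the graded Hecke algebra of $S_n$, the proof of Lemma \ref{lem:extremal} applies with $V=V^+$ and $\mathfrak r=\End(V)[x]$. It recovers the known fact that a simple module has a constituent of multiplicity one whose partition dominates all the others.
\end{remark}

\subsection{Type $D$}
Suppose that the parameter of the sign changes is zero, so that $\bH=\bH(D_n)\rtimes\Z/2$. Then $w\mapsto\chi(w)w$, $x_i\mapsto x_i$ is an automorphism of $\bH$. Denote the twist of $X$ by $X\otimes\chi$.

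\begin{proposition}\label{prop:D}
If $X$ is simple and $\Delta(p,p)=0$ for all $p$, then $X\cong X\otimes\chi$.
\end{proposition}
\begin{proof}
Write $I^+=\{1,\dots,R\}$ and $I^-=\{\bar1,\dots,\bar R\}$, and let a bar denote the exchange $i\leftrightarrow\bar i$. The twist by $\chi$, combined with this exchange on $V$, fixes $e$. It gives an involutive automorphism $\theta$ of $\cS$, which commutes with $*$ and induces $E_{ab}x^k\mapsto E_{\bar a\bar b}x^k$. The twisted module $M^\theta$ is the one attached to $X\otimes\chi$. Simple modules whose images under an idempotent are non-zero and isomorphic are themselves isomorphic. So it suffices to prove $M\cong M^\theta$.

Let $\omega$ be extremal for $1<\bar1<2<\bar2<\cdots$. By hypothesis, $\bar\omega$ is extremal for $\bar1<1<\bar2<2<\cdots$. Put $u_i=\omega_i-\omega_{\bar i}\ge0$. Let $\cS'$ be the quotient of $\cS$ by the idempotents $1_\gamma$ for which neither $\gamma$ nor $\bar\gamma$ is a weight of $M$. It acts on $M$ and inherits $*$ and $\theta$.

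Every remaining $\gamma$ obeys the bound \eqref{eq:weights} on the initial segments of both orders. So in $\gr\cS'$ we have $\mathfrak n^+1_\omega=0$ for the first order, and any product of $u_i+1$ elements $E_{\bar ii}g$ kills $1_\omega$. As before, $*$ is trivial on $\mathcal A=1_\omega\cS'1_\omega$.

We claim that $\tau=\theta\circ*$ is trivial on $\mathcal N=1_{\bar\omega}\cS'1_\omega$. Let $\Pi$ be the span of the products having exactly $u_i$ factors $E_{\bar ii}g$ for each $i$. By PBW, $\gr\mathcal N=\Pi\,U(\mathfrak h)1_\omega$. The elements $E_{\bar ii}g$ and $(E_{ii}+E_{\bar i\bar i})x^{2k}$ commute with one another and are fixed by $\tau$. It is therefore enough to show, for each $i$, that
\begin{equation}\label{eq:garland}
\Pi\,H_{x^{2k}}1_\omega\subset\Pi\,1_\omega,\qquad\text{where }H_g=(E_{ii}-E_{\bar i\bar i})g.
\end{equation}

This is clear for $k=0$. Let $k\ge1$, and put $u=u_i$, $P_g=E_{\bar ii}g$ and $E=E_{i\bar i}x^{2k-1}$. For odd powers $g_0,\dots,g_u$ of $x$, move $E$ to the right in the relation $EP_{g_0}\cdots P_{g_u}1_\omega=0$. Modulo products of $u$ elements $P_g$ applied to $1_\omega$, this gives
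\[
\sum_{j=0}^u\Bigl(\prod_{l\ne j}P_{g_l}\Bigr)H_{x^{2k-1}g_j}1_\omega\equiv0.
\]
Take $g_0=x$. The terms with $g_j=x$ all equal $P_{g_1}\cdots P_{g_u}H_{x^{2k}}1_\omega$, and the other terms have more factors $P_x$. Descending induction on the number of factors $P_x$, for all $k$ at once, gives $P_{g_1}\cdots P_{g_u}H_{x^{2k}}1_\omega\equiv0$. Multiplying on the left by the factors for the other indices proves \eqref{eq:garland}, and hence the claim.

For $a\in\mathcal A$ and $b\in\mathcal N$ we now have $ba=\tau(ba)=\theta(a)b$. Since $M$ is simple, some $b$ maps the line $M_\omega$ onto the line $M_{\bar\omega}$. This is an isomorphism of $\mathcal A$-modules $M_\omega\cong(M^\theta)_\omega$. Hence $M\cong M^\theta$.
\end{proof}

\section{Green functions of spin groups}\label{s:green}

\subsection{Results of Lusztig}
For any block, $\bar\rho(C,\cE)$ is, up to a sign twist, the restriction of the standard module $E_{y,\sigma,r,\phi}$ \cite[10.13]{Lu3}. Here $(y,\phi)$ corresponds to $(C,\cE)$, $r\ne0$, and $\sigma=rh$ for an $\mathfrak{sl}_2$-triple $(y,h,y')$. This module is simple \cite[Theorem 1.21]{Lu4}. The sign twist is realised by the automorphism $w\mapsto\sgn(w)w$, $\xi\mapsto-\xi$ of $\bH$. So $\bar\rho(C,\cE)$ is itself the restriction of a simple module.

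Now fix a genuine block. Write $\bar\rho_\lambda$ for $\bar\rho(C,\cE)$ when $C$ has Jordan type $\lambda$, and write $\Lambda(\bmu)=\Lambda_{\delta,2}(\bmu)$ with $\delta$ as in \eqref{eq:spin}. We use symmetric functions in two alphabets $A=A^+$ and $B=A^-$, in plethystic notation. The characteristic map is $\ch\rho_{\bmu}=s_{\bmu}=s_\alpha[A]s_\beta[B]$.

For an indeterminate $v$, consider the non-degenerate symmetric form
\[
(\psi,\psi')_v=\frac1{|W_n|}\sum_w\psi(w)\psi'(w)\det(1-vw)
\]
on characters. On symmetric functions it is $(F,F')_v=\langle F[A-vB,B-vA],F'\rangle$, where the $s_{\bmu}$ are orthonormal for $\langle\,,\rangle$. This follows by factoring the determinant over the signed cycles of $w$.

By \cite[Theorem 24.8]{Lu2}, there are pairwise orthogonal elements
\begin{equation}\label{eq:K}
K_{\bmu}\in s_{\bmu}+\sum_{\lambda(\bnu)>\lambda(\bmu)}\Z[v^{\pm1}]\,s_{\bnu},\qquad K_{\bmu}|_{v=1}=\ch\bar\rho_{\lambda(\bmu)}.
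\end{equation}
Indeed, that theorem gives ${}^t\Pi\Lambda\Pi=\Omega$, where $\Pi$ records the graded multiplicities. Its matrix $\Lambda$ is diagonal here, as each class occurs at most once in the block. Up to a scalar and a rescaling of the basis by powers of $q$, the matrix $\Omega^{-1}$ is the Gram matrix of our form at $v=q^{-1}$. So the rescaled rows of $\Pi$ are orthogonal.

Write $\lambda=\lambda^{\rm odd}\sqcup(e_1,e_1,\dots,e_m,e_m)$ with the $e_i$ even. The class meets a Levi subgroup of type $\prod\GL(e_i)\times\Spin(|\lambda^{\rm odd}|)$ in an element that is regular in each linear factor. The relative Weyl group of this Levi subgroup is $\prod S_{e_i/2}\times W_{n'}$.

By \cite[Corollary 1.18]{Lu4}, the module $E_{y,\sigma,r}$ is induced from its analogue for the Levi subgroup, provided that $\operatorname{ad}\sigma-2r$ is invertible on the cokernel of $\operatorname{ad}y$ on the nilradical. This holds because $\operatorname{ad}h$ has non-positive eigenvalues there. On each side only one local system occurs. Therefore, for some constant $c>0$,
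\begin{equation}\label{eq:ind}
\ch\bar\rho_\lambda=c\prod_{i=1}^m h_{e_i/2}[A+B]\cdot\ch\bar\rho_{\lambda^{\rm odd}}.
\end{equation}

\subsection{Words and chains}
A \emph{word} is a sequence $w$ of letters $(\eps_1,l_1),\dots,(\eps_r,l_r)$. Here $\eps_i=\pm$, and the integers $l_i\ge0$ decrease weakly among the letters of each sign. Put $\sigma[zA]=\sum_kh_k[A]z^k$ and define
\[
H_w=[z_1^{l_1}\cdots z_r^{l_r}]\ \prod_i\sigma[z_iA^{\eps_i}]\prod_{\substack{i<j\\\eps_i=\eps_j}}\Bigl(1-\frac{z_j}{z_i}\Bigr)\prod_{\substack{i<j\\\eps_i\ne\eps_j}}\Bigl(1-v\frac{z_j}{z_i}\Bigr)^{-1},
\]
expanding in powers of $z_j/z_i$. Let $Q_w=H_w[A-vB,B-vA]$. If $w$ consists of $(+,l)$ followed by $w'$, the definition gives
\begin{align}
H_w&=[z^l]\ \sigma[zA]\,H_{w'}[A-1/z,\,B+v/z],\label{eq:H}\\
Q_w&=[z^l]\ \sigma[z(A-vB)]\,Q_{w'}[A-1/z,\,B].\label{eq:Q}
\end{align}
For a first letter of sign $-$, exchange the alphabets.

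The \emph{$\eps$-chain} of $w$ consists of its first letter of sign $\eps$, the next letter of sign $-\eps$ after that, the next of sign $\eps$, and so on for as long as possible. These chains are Waldspurger's procedures (a) and (b) \cite{Wa}. For $F\ne0$, let $d^+F$ and $D^+F$ be the degree and the leading coefficient of $F[A+y,B]$ as a polynomial in $y$. Define $d^-F$ and $D^-F$ using $F[A,B+y]$.

\begin{lemma}\label{lem:chain}
Set $v=1$. Then $H_w\ne0$, the degree $d^\eps H_w$ is the sum of the $l_i$ over the $\eps$-chain, and $D^\eps H_w=H_{w\setminus\eps\text{-chain}}$. In particular $d^+H_w-d^-H_w=\eps_1l_1$ if $w$ is not empty.
\end{lemma}
\begin{proof}
The last assertion follows from the others, since the $\eps_1$-chain is the first letter followed by the $(-\eps_1)$-chain. We use induction on the length, and assume by symmetry that $w$ is as in \eqref{eq:H}. Put $d^\pm=d^\pm H_{w'}$. By induction $d^+\le l+d^-$.

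Write $\sigma[zA]H_{w'}[A+y-1/z,B+1/z]=\sum_kG_k(y)z^k$. Each $G_k$ has degree at most $d^+$. As Laurent series in $1/y$,
\[
H_w[A+y,B]=\sum_{k\le l}G_k(y)y^{l-k}=y^l\,\sigma[A/y]\,H_{w'}[A,B+y]-\sum_{k>l}G_k(y)y^{l-k}.
\]
The last sum has degree less than $d^+$. So the leading term is $y^{l+d^-}D^-H_{w'}$. This proves $H_w\ne0$ and the assertions for $\eps=+$.

The substitution $B\mapsto B+y$ commutes with the operator in \eqref{eq:H}. So $H_w[A,B+y]$ has degree at most $d^-$, and the coefficient of $y^{d^-}$ is $H_{w''}$, where $w''$ is $w$ without its $-$-chain. This is non-zero by induction, or by the above if $w''=w$.
\end{proof}

\subsection{Partitions with distinct odd parts}
Suppose that $\lambda=\lambda(\bmu)$ has $r$ non-zero parts, all odd. Let $w(\lambda)$ be the word whose $i$-th letter has sign $d(\lambda_i)$ and whose integer is the part of $\bmu$ produced by $\lambda_i$. All other parts of $\bmu$ vanish. By \eqref{eq:symbol}, the $i$-th letter gives the $i$-th entry of $\Lambda=\Lambda(\bmu)$, and
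\begin{equation}\label{eq:gaps}
\Lambda_i-\Lambda_{i+1}>1\quad(i\le r),\qquad S_c(\Lambda)=n+S_c(\Lambda(\varnothing,\varnothing))\quad(c\ge r).
\end{equation}
For the second formula, suppose that the word has $p$ plus and $q$ minus letters. Then $a_{p+1}-b_{q+1}=-\frac12$, so $a_1,\dots,a_p,b_1,\dots,b_q$ are the $r$ largest entries of $\Lambda(\varnothing,\varnothing)$.

\begin{proposition}\label{prop:green}
For $w=w(\lambda)$ we have $K_{\bmu}=H_w$.
\end{proposition}
\begin{proof}
We first prove two triangularity statements.

(a) \emph{$H_w-s_{\bmu}$ involves only $s_{\bnu}$ with $\bnu\ne\bmu$ and $\Lambda(\bnu)\ge\Lambda$.}
The function $H_w$ is a combination of products $\prod h_{k_i}[A^{\eps_i}]$ whose indices satisfy $k_1+\dots+k_c\ge l_1+\dots+l_c$ for all $c$. The term $k=l$ has coefficient one. Let $s_{\bnu}$ occur in such a product, and let the first $c$ letters comprise $p$ plus and $q$ minus signs. Young's rule gives $S_{p,q}(\bnu)\ge k_1+\dots+k_c\ge S_{p,q}(\bmu)$. For $c=r$ all three numbers equal $n$. So $\Lambda(\bnu)\ge\Lambda$ by \eqref{eq:Sc}. Moreover $\bnu=\bmu$ forces $k=l$, and then $s_{\bmu}$ occurs once.

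(b) \emph{$Q_w$ involves only $s_{\bnu}$ with $\Lambda(\bnu)\le\Lambda$.}
We use induction on $r$. Assume that $w$ is $(+,l)$ followed by $w'$; the other sign is symmetric. The word $w'$ belongs to $(\lambda_2,\lambda_3,\dots)$, whose parameter is $\delta-2$. By \eqref{eq:Q},
\[
Q_w=\sum_{k\ge0}(-v)^ke_k[B]\,\mathbf S_{l-k}Q_{w'},
\]
where $\mathbf S_m$ is Bernstein's operator \cite[I.5, Example 29]{Ma}. It sends $s_\alpha[A]$ to $s_{(m,\alpha)}[A]$. This is either zero or $\pm s_{(\alpha_1-1,\dots,\alpha_j-1,m+j,\alpha_{j+1},\dots)}[A]$ for some $j\ge0$.

Let $s_{\bnu'}$ occur in $Q_{w'}$ and put $\Gamma=\Lambda_{\delta-2,2}(\bnu')$. By induction $\Gamma\le(\Lambda_2,\Lambda_3,\dots)$. By the formula above and Pieri's rule, each resulting $\Lambda(\bnu)$ is obtained from $\Gamma$ by raising $j+k$ distinct entries by one and adjoining the entry $\Lambda_1-j-k$.

A sum of $c$ entries that includes the new one is at most $\Lambda_1+S_{c-1}(\Gamma)\le S_c(\Lambda)$. Any other sum of $c$ entries is at most $S_c(\Gamma)+c$. For $c\le r$, this is at most $S_c(\Lambda)$ by the first part of \eqref{eq:gaps}. For $c\ge r$, the second part shows that $S_c(\Lambda)$ is the largest value possible for a bipartition of $n$. This proves (b).

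Let $U$ be the span of the $s_{\bnu}$ with $\lambda(\bnu)>\lambda$. By \eqref{eq:K}, $U$ is spanned by the corresponding $K_{\bnu}$. So the form is non-degenerate on $U$, and $K_{\bmu}\perp U$. By Lemma \ref{lem:closure}, (a) gives $H_w-K_{\bmu}\in U$ and (b) gives $H_w\perp U$. Hence $H_w=K_{\bmu}$.
\end{proof}

\section{Maximality and minimality theorems}\label{s:max}

\subsection{Proof of Theorem \ref{A}}
Pull the block back to the simply connected cover of the derived group. Its Hecke algebra is the tensor product of those of the simple factors, together with a polynomial ring. Simple modules are outer tensor products. So we may assume that $G$ is $\SL(N)$, $\Sp(N)$ or $\Spin(N)$.

For $\SL(N)$ we have $W_L=S_n$ with $N=dn$, and the partition $\alpha$ has support $d\alpha$ \cite{LS}. So Remark \ref{rem:A} applies.

Suppose that $W_L=W_n$. By Theorem \ref{thm:concave}, Proposition \ref{prop:greedy} and Lemma \ref{lem:orders}, the constituents have a greatest symbol $\Lambda_{\delta,2}$, and those with this symbol have multiplicity one. Lemma \ref{lem:closure} turns this into the theorem.

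Finally let $W_L=W(D_n)$, so that $\delta=0$. Choose a simple module $\tilde X$ of $\bH(D_n)\rtimes\Z/2$ containing $X$. As before, its constituents have a greatest symbol, and those with this symbol have multiplicity one. Let $(\alpha,\beta)$ be any of the latter. Clifford theory leaves two cases.

If $\tilde X\cong\tilde X\otimes\chi$, then $\tilde X$ is induced from $X$. Frobenius reciprocity gives
\[
\dim\operatorname{Hom}_{W(D_n)}(\rho_{(\alpha,\beta)},X)=1.
\]
This is the required multiplicity. When $\alpha=\beta$, it also shows that only one of the two very even classes occurs.

Otherwise $\tilde X$ restricts to $X$. By Propositions \ref{prop:greedy}(3) and \ref{prop:D}, $(\beta,\alpha)$ is not a constituent of $\tilde X$. So $\alpha\ne\beta$, and the irreducible restriction of $\rho_{(\alpha,\beta)}$ occurs once in $X$. In both cases we conclude by Lemma \ref{lem:closure}.\qed

\subsection{Proof of Theorem \ref{B}}
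We prove a stronger statement.

\begin{proposition}\label{prop:all}
In a genuine block, $\bar\rho_\lambda$ has a constituent $\bmu^{\max}$ of multiplicity one such that every constituent $\bnu$ satisfies
\[
\bnu\preceq_{\vartheta\delta,s}\bmu^{\max}\qquad\text{whenever }0<s\le2\vartheta\le2.
\]
\end{proposition}
\begin{proof}
The representation $\bar\rho_\lambda$ is concave by Theorem \ref{thm:concave}. By Proposition \ref{prop:greedy}, it suffices to show that the vertex of a greedy path for $(\vartheta\delta,s)$ is independent of $\vartheta$ and $s$.

The vertex of a path is the exponent of the lexicographically leading monomial of $\ch\bar\rho_\lambda$, with the variables ordered along the path. Apply $D^\pm$ to $\ch\bar\rho_\lambda$ along the steps leading to $(p,q)$, and call the result $F$. Then
\[
f(p+1,q)-f(p,q)=d^+F,\qquad f(p,q+1)-f(p,q)=d^-F.
\]
Each factor $h_k[A+B]$ in \eqref{eq:ind} has $d^\pm=k$ and $D^\pm=1$. So these factors add $\sum e_i/2$ to the first increment and do not affect $\Delta$.

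If $\lambda$ has no odd part, then $\Delta(0,0)=0$ and $\delta=-\frac12$. Every greedy path begins with $-$, and its vertex is $(\varnothing,(n))$.

Otherwise let $w=w(\lambda^{\rm odd})$. At each step of sign $\eps$, delete the $\eps$-chain from what remains of $w$. Suppose that at $(p,q)$ the remaining word begins with $(+,l)$. Then $\Delta(p,q)=l$ by Proposition \ref{prop:green} and Lemma \ref{lem:chain}.

Let this letter be preceded in $w$ by $i$ plus and $j$ minus letters. Its entry in the symbol attached to $\lambda^{\rm odd}$ is $l+\delta-2i$. This exceeds the entry coming from $\beta_{j+1}$, which is at least $-2j$. So $l+\delta>2(i-j)$.

All the preceding letters lie in deleted chains. No deleted chain took our letter, so each was waiting for a minus sign at that position. Among the preceding letters, each $+$-chain thus has one more plus than minus letter, and each $-$-chain has equally many of both. Therefore $i-j=p$, and
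\[
\Delta(p,q)+\vartheta\delta-s(p-q)\ge\vartheta(l+\delta-2p)>0.
\]
If the remaining word begins with $(-,l)$, the same argument gives $l-\delta>2q$ and
\[
\Delta(p,q)+\vartheta\delta-s(p-q)\le-\vartheta(l-\delta-2q)<0.
\]
So every greedy path follows the sign of the first remaining letter until the word is exhausted. At that point $f=n$, and the vertex is determined.
\end{proof}

Take $(\vartheta,s)=(1,2)$. Lemmas \ref{lem:orders}(1) and \ref{lem:closure} give $\lambda(\bnu)\le\lambda(\bmu^{\max})$ for every constituent $\bnu$. Take $(\vartheta,s)=(\frac12,\frac12)$. Using Lemma \ref{lem:orders}(2) as well, we get $\lambda({}^s\bmu^{\max})\le\lambda({}^s\bnu)$. In a genuine block the Jordan type determines the bipartition, so both inequalities are strict for $\bnu\ne\bmu^{\max}$. This proves Theorem \ref{B}.\qed

\begin{corollary}
Statements {\rm(Max)} and {\rm(Min)} hold for every pair $(C,\cE)$ of every connected complex reductive group whose simple factors have classical type.
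\end{corollary}
\begin{proof}
Both statements pass to products, so we may take $G$ simple and simply connected. In type $A$, use Remark \ref{rem:A} and the fact that transposition reverses dominance. Blocks of $\Sp(N)$ and $\SO(N)$ are covered by \cite[Theorem 0.1]{La2}. The remaining blocks are covered by Theorem \ref{B}.
\end{proof}

\section{Algorithm for $\lambda^{\max}$ and examples}\label{s:alg}

The proof of Proposition \ref{prop:all} computes $\bmu^{\max}$ in a genuine block. If $\lambda$ has no odd part, then $\bmu^{\max}=(\varnothing,(n))$. Otherwise proceed as follows.
\begin{enumerate}
\item Start with the word $w(\lambda^{\rm odd})$ and two empty partitions $\alpha,\beta$.
\item Delete the chain that begins with the first letter. Append the sum of its integers to $\alpha$ if that letter has sign $+$, and to $\beta$ otherwise. Repeat until the word is empty.
\item Add a quarter of the sum of the even parts of $\lambda$ to the first part produced.
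\end{enumerate}
The result is $\bmu^{\max}$. Formulas \eqref{eq:symbol} and \eqref{eq:spin} then give $\lambda^{\max}=\lambda(\bmu^{\max})$ and $\lambda^{\min}=\lambda({}^s\bmu^{\max})$.

\begin{example}
For $\Spin(28)$ and $\lambda=(11,9,5,3)$ we have $t=0$, and the word is $(-,3),(+,2),(+,2),(-,0)$. The chains are $(-,3),(+,2),(-,0)$ and then $(+,2)$. So $\bmu^{\max}=((2),(5))$, $\lambda^{\max}=(19,9)$ and $\lambda^{\min}=(4^4,2^6)$.
\end{example}

\begin{example}\label{ex:sharp}
In type $B_2$, induce a one-dimensional module from the parabolic subalgebra of type $B_1$, with generic central parameter. This gives a simple module, and we can choose it to have constituents
\[
((1),(1)),\qquad(\varnothing,(2)),\qquad(\varnothing,(1,1)).
\]
In the principal block of $\Sp(4)$, the first two both have support $(2,2)$, which is $C^{\max}$. So Theorem \ref{A} cannot assert that the maximal constituent is unique.

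In the genuine block of $\Spin(9)$, the maximal constituent is $((1),(1))$. It is its own sign twist and has support $(5,3,1)$. The sign twist of $(\varnothing,(2))$ has the smaller support $(5,2,2)$. So (Min) does not extend to all simple modules.
\end{example}

\end{document}
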